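\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\SE}{SE}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}

\begin{document}

\title[Prime blocks and $k$-vexillary permutations]{Prime blocks, Stanley symmetric functions and the number of $k$-vexillary permutations}
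\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor every permutation into prime blocks in such a way that the Schur expansion of its Stanley symmetric function factors as well. For each $k$, the prime blocks with at most $k$ Schur terms are inflations of finitely many blocks. The stretches between prime blocks are counted by tensor product multiplicities for $\GL_3$. This gives a structural description of the $k$-vexillary permutations of Billey and Pawlowski and enumerates them for every $k$. The number of $w\in S_n$ whose Stanley symmetric function has exactly $k$ terms is P-recursive in $n$. It is asymptotic to $C_k\,9^n n^{\Omega(k)-4}$, where $\Omega(k)$ counts the prime factors of $k$ with multiplicity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Stanley \cite{stanley} attached to each permutation $w$ a symmetric function $F_w$ that counts its reduced words. Edelman and Greene \cite{EG} proved that the coefficients in
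\begin{equation*}
F_w=\sum_\lambda a_{w\lambda}s_\lambda
\end{equation*}
are nonnegative integers. Their sum is the \emph{Edelman-Greene number} $EG(w)$. It equals $1$ exactly when $w$ is \emph{vexillary}, that is, avoids $2143$. By West \cite{west}, the number $v_n$ of vexillary permutations in $S_n$ is also the number avoiding $1234$. So the results of Gessel \cite{gessel} and Regev \cite{regev} show that $v_n$ is P-recursive and that
\begin{equation}\label{eq:regev}
v_n\sim\frac{81\sqrt3}{16\pi}\,\frac{9^n}{n^4}.
\end{equation}

Billey and Pawlowski \cite{BP} call $w$ \emph{$k$-vexillary} if $EG(w)\le k$, and they prove that this property is defined by finitely many forbidden patterns. There are $35$ patterns for $k=2$ and $91$ for $k=3$, and they conjecture a list of $2346$ for $k=4$. They leave open whether these lists have a simpler description. A finite list also says little about enumeration, since a class defined by one need not even be P-recursive \cite{GP}. Later work has shown that the average of $EG$ on $S_n$ grows at least exponentially \cite{MPY}. To our knowledge, no formula or asymptotic estimate for the number of $k$-vexillary permutations has been published for any $k\ge2$.

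We describe and count these permutations for all $k$. Section~\ref{sec:blocks} associates to $w$ a canonical sequence of \emph{prime blocks} $B_1,\ldots,B_m$. Each block $B$ determines a pattern $\bar B$ contained in $w$, and we write $EG(B)=EG(\bar B)$.

\begin{thm}\label{thm:factor}
If $w$ has prime blocks $B_1,\ldots,B_m$, then
\begin{equation*}
EG(w)=EG(B_1)\cdots EG(B_m),
\end{equation*}
and each factor is at least $2$. More precisely, the partitions $\lambda$ occurring in $F_w$ are in bijection with the tuples $(\mu^1,\ldots,\mu^m)$ such that $\mu^j$ occurs in $F_{\bar B_j}$, and $a_{w\lambda}=\prod_j a_{\bar B_j\mu^j}$.
\end{thm}

To \emph{inflate} a block is to replace its entries by increasing runs of consecutive values. The second theorem shows that there are few prime blocks with few terms.

\begin{thm}\label{thm:finite}
For each $k$, the prime blocks $B$ with $EG(B)\le k$ are inflations of finitely many blocks. Given $j\le k$, whether an inflation of a fixed block is prime with $EG(B)=j$ depends only on its run lengths truncated at $4k$.
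\end{thm}

Let $e_k(n)$ be the number of $w\in S_n$ with $EG(w)=k$. In our main theorem, the growth of $e_k(n)$ is governed by the factorization of the integer $k$.

\begin{thm}\label{thm:main}
For every $k\geq1$, the series $\sum_n e_k(n)x^n$ is the diagonal of a rational power series, so $e_k(n)$ is P-recursive. There are positive rational numbers $\gamma_p$, one for each prime number $p$, such that if $k=\prod_p p^{m_p}$ then
\begin{equation*}
e_k(n)\sim v_n\prod_p\frac{(\gamma_p n)^{m_p}}{m_p!}\qquad(n\to\infty).
\end{equation*}
The first of these numbers is $\gamma_2=1/6$.
\end{thm}

For instance, for large $n$ far more permutations have eight Schur terms than have seven or nine.

\begin{cor}\label{cor:kvex}
Let $m=\lfloor\log_2k\rfloor$. The number of $k$-vexillary permutations in $S_n$ is P-recursive, and is asymptotic to
\begin{equation*}
\theta_k\,\frac{81\sqrt3}{16\pi\cdot 6^m\,m!}\;9^n\,n^{m-4},
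\qquad\text{where}\qquad
\theta_k=\begin{cases}1&\text{if $k<3\cdot2^{m-1}$,}\\ 1+6m\gamma_3&\text{otherwise.}\end{cases}
\end{equation*}
The proportion of them with $F_w$ multiplicity free tends to $1$.
\end{cor}

Several ingredients have earlier sources. On the level of diagrams, our factorization is a form of the canonical decomposition of graphs \cite{tyshkevich,FGV}, and the inequality $EG(w)\ge\prod EG(B_j)$ is already implicit in \cite[Section 3]{BP}. Lattice paths through vexillary permutations appear in \cite{fulton,BWX}. Walks in a quadrant were used for vexillary permutations in \cite{BM}, and for pairs of stacks in \cite{ABM}. Our count of vexillary stretches combines the cluster method \cite{GJ} with the reflection principle \cite{GZ}. The closest analogue of Theorem~\ref{thm:main} that we know is B\'ona's P-recursiveness theorem for permutations with a fixed number of occurrences of $132$ \cite{bona}. In our setting the number of occurrences of $2143$ is unbounded, even for $k=2$.

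These results concern a bounded number of terms. They do not decompose the Specht module of a general diagram, and they do not enumerate the multiplicity free permutations. Each $\gamma_p$ is given by a finite computation, which we carry out only for $p=2$.

Section~\ref{sec:background} collects the facts we quote. Section~\ref{sec:blocks} encodes permutations as words in prime blocks and four further letters. Theorem~\ref{thm:factor} is proved in Section~\ref{sec:factor}. Section~\ref{sec:few} proves Theorem~\ref{thm:finite} and classifies the prime blocks with two terms. Section~\ref{sec:exact} gives an exact formula for $e_k(n)$, and Section~\ref{sec:asymptotics} derives the asymptotics. We end with some questions in Section~\ref{sec:future}.

\section{Background}
\label{sec:background}

\subsection{Plots and diagrams}

The \emph{plot} of $w\in S_n$ consists of the points $(i-\frac12,\,n+\frac12-w(i))$ in Cartesian coordinates. There is one point in each horizontal strip and each vertical strip of the $n\times n$ grid. Write $p<q$ if $q$ is northeast of $p$. With this orientation, the pairs $p<q$ are the inversions of $w$.

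A \emph{diagram} is a subset of $X\times Y$, where $X$ and $Y$ are finite sets indexing its rows and columns. Up to reordering rows and columns, the Rothe diagram of $w$ is
\begin{equation*}
D(w)=\{(p,q):p<q\}.
\end{equation*}
Its rows and columns are the sets $\row(p)=\{q:q>p\}$ and $\col(q)=\{p:p<q\}$. We call two rows \emph{incomparable} if neither contains the other.

\subsection{Specht modules}

A diagram $D$ with $N$ cells has a Specht module $S^D=\C[S_N]y_D$, where $y_D$ is its Young symmetrizer. Let $M(D)$ be the multiset of partitions indexing the irreducible summands of $S^D$. Empty rows and columns do not affect $M(D)$, and transposing $D$ conjugates its members. We use the following facts.

\begin{enumerate}[(S1)]
\item The multiplicity of $\lambda$ in $M(D(w))$ is $a_{w\lambda}$ \cite[Section 2]{BP}.
\item A \emph{James-Peel move} replaces two rows by their intersection and their union. If $D'$ comes from $D$ by a sequence of such moves, possibly empty, then the row lengths of $D'$ form a partition in $M(D)$. See \cite{JP} and \cite[Section 3]{BP}.
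\item If $v$ is a pattern in $w$, then $EG(v)\le EG(w)$ \cite[Theorem 1.1]{BP}.
\item If $EG(w)>k$, then $w$ contains a pattern $v$ with at most $4k$ entries and $EG(v)>k$ \cite[Section 5]{BP}.
\item If $EG(w)\le3$, then $F_w$ is multiplicity free \cite[Section 7]{BP}.
\end{enumerate}

\subsection{Binomial sums}

A \emph{multiple binomial sum} is a sequence built from binomial coefficients, Kronecker deltas and geometric sequences by sums, products, affine changes of indices and finite summation between affine bounds. The generating function of such a sequence in one index is the diagonal of a rational power series \cite{BLS}. Hence the sequence is \emph{P-recursive}: it satisfies a linear recurrence with polynomial coefficients \cite{lipshitz}.

\section{Cuts and prime blocks}
\label{sec:blocks}

A lattice point $z\in\{0,\ldots,n\}^2$ divides the plot of $w$ into four sets $\NW(z)$, $\NE(z)$, $\SW(z)$ and $\SE(z)$. We order lattice points coordinatewise.

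\begin{defn}
A lattice point $z$ is a \emph{cut} of $w$ if $\NW(z)$ and $\SE(z)$ are antichains.
\end{defn}

Both $(0,0)$ and $(n,n)$ are cuts.

\begin{lem}\label{lem:rectangle}
If $y$ and $z$ are cuts and $y$ is weakly northwest of $z$, then every lattice point of the rectangle they span is a cut.
\end{lem}

\begin{proof}
Such a point $x$ has $\NW(x)\subseteq\NW(z)$ and $\SE(x)\subseteq\SE(y)$.
\end{proof}

Two cuts $z<z'$ also span a rectangle, whose width or height may be zero. Consider the points of the plot lying in one of its horizontal or vertical strips, extended across the grid. Give each a \emph{type} $\sL$, $\sR$, $\sU$, $\sD$ or $\sI$ according as it lies to the left of, to the right of, above, below or inside the rectangle. The points of any one of the first four types form an antichain, because $z$ and $z'$ are cuts. This suggests the following definition.

\begin{defn}
A \emph{block} $B$ is a rectangle of cells with the following data. Each horizontal strip is labeled $\sL$, $\sR$ or $\sI$, and each vertical strip is labeled $\sU$, $\sD$ or $\sI$. The two kinds of $\sI$-strips are matched by \emph{inner points} placed at their intersections.

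The \emph{closure} $\bar B$ is the permutation obtained by adding a point to every other strip, outside the rectangle on the indicated side, so that each of the four added groups is an antichain.
\end{defn}

Write $l,r,u,d,i$ for the numbers of points of $\bar B$ of the five types. The \emph{size} of $B$ is its width plus its height, $|B|=l+r+u+d+2i$. The southwest and northeast corners of the rectangle are cuts of $\bar B$; we call these two points its \emph{ends}.

There are four blocks of size one, called \emph{steps}. They are the vertical steps $\sL,\sR$ and the horizontal steps $\sU,\sD$. A block of size greater than one is \emph{prime} if its ends are the only cuts of $\bar B$ in the closed rectangle. By Lemma~\ref{lem:rectangle}, a prime block has positive width and height.

\begin{lem}\label{lem:local}
Suppose the cuts $z<z'$ of $w$ span the block $B$.
\begin{enumerate}[(a)]
\item A lattice point of the rectangle is a cut of $w$ if and only if it is a cut of $\bar B$.
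\item If $B$ is prime, then every cut $y$ of $w$ satisfies $y\le z$ or $y\ge z'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x$ be the lattice point. The set $\NW(x)$ consists of the antichain $\NW(z)\cap\NW(z')$ and some points of types $\sL$, $\sU$ and $\sI$. A point of that antichain is incomparable with the $\sL$-points since $z$ is a cut, and with the $\sU$-points since $z'$ is a cut. It lies northwest of all inner points. So it does not affect whether $\NW(x)$ is an antichain. The same holds for $\SE(x)$.

(b) By (a), no cut lies strictly between $z$ and $z'$. So a cut $y$ violating the claim is incomparable with $z$ or with $z'$. Lemma~\ref{lem:rectangle} then shows that one of $z+(1,0)$, $z+(0,1)$, $z'-(1,0)$, $z'-(0,1)$ is a cut. Each of these lies strictly between $z$ and $z'$, a contradiction.
\end{proof}

Consecutive cuts of a maximal chain of cuts span a step or a prime block. By Lemma~\ref{lem:local}(b), all maximal chains pass through the same prime blocks. These are the \emph{prime blocks of $w$}.

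A \emph{state} is a pair $(a,b)$ of nonnegative integers. A block can be applied to $(a,b)$ if $a\ge l$ and $b\ge d$, and it then produces the state $(a-l+u,\,b-d+r)$. A word in blocks is \emph{admissible} from a state if its letters can be applied in turn. Its size is the sum of the sizes of its letters. A word in steps and prime blocks is \emph{standard} if it has no factor $\sL\sD$, $\sR\sU$ or $\sR\sD$.

\begin{thm}\label{thm:encoding}
Permutations $w\in S_n$ are in bijection with the standard admissible words of size $2n$ from $(0,0)$ to $(0,0)$. The prime blocks in the word are the prime blocks of $w$.
\end{thm}

\begin{proof}
A chain of cuts from $(0,0)$ to $(n,n)$ gives a word in blocks. This word is admissible, the state at the cut $z$ being $(|\NW(z)|,|\SE(z)|)$.

Conversely, take an admissible word from $(0,0)$ to $(0,0)$ and lay its rectangles end to end. To recover a plot, we must match each $\sU$-strip with an $\sL$-strip of a later block, and each $\sR$-strip with a $\sD$-strip of a later block. The sets $\NW(z)$ at the junctions $z$ are all antichains exactly when the first matching follows the stack rule. That rule says that the $\sL$-strips of a block, from bottom to top, take the rightmost unmatched $\sU$-strips of earlier blocks. The second matching is forced in the same way, and admissibility says that both matchings exist.

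Thus admissible words of size $2n$ correspond to permutations in $S_n$ equipped with a chain of cuts. By Lemma~\ref{lem:local}(a), words in steps and prime blocks correspond to maximal chains.

Between consecutive prime blocks, and before the first and after the last, a maximal chain is a lattice path of cuts. By Lemma~\ref{lem:rectangle}, every lattice point between two such paths is a cut. Hence there is a lowest path. It is the only one with no \emph{flippable corner}, meaning a passage $z$, $z+(0,1)$, $z+(1,1)$ for which $x=z+(1,0)$ is also a cut.

Since $\SE(x)\subseteq\SE(z)$, a corner is flippable if and only if $\NW(x)$ is an antichain. There are four cases.
\begin{itemize}
\item For $\sL\sD$, we have $\NW(x)=\NW(z)$.
\item For $\sR\sU$, we have $\NW(x)=\NW(z+(1,1))$.
\item For $\sR\sD$, the stack rule puts a point in the cell of the corner. Then $\NW(x)$ consists of this point and $\NW(z)$, which lies northwest of it.
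\item For $\sL\sU$, the points of the two steps are comparable and lie in $\NW(x)$.
\end{itemize}
So the flippable corners are exactly the three forbidden factors.
\end{proof}

\begin{ex}\label{ex:25143}
The plot of $25143$ is
\begin{equation*}
\begin{array}{cc|cc|c}
\cdot&\cdot&\times&\cdot&\cdot\\ \hline
\times&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\times\\ \hline
\cdot&\cdot&\cdot&\times&\cdot\\
\cdot&\times&\cdot&\cdot&\cdot
\end{array}
\end{equation*}
The central square is a prime block $B$ of size $4$ with $\bar B=2143$. The standard word is $\sU\sU\sL\sR\,B\,\sD\sL$.
\end{ex}

\section{Factoring Stanley symmetric functions}
\label{sec:factor}

We first prove a factorization for arbitrary diagrams.

\begin{prop}\label{prop:diagram}
Let $D\subseteq(X_1\sqcup X_2)\times(Y_1\sqcup Y_2)$ contain $X_1\times Y_1$ and be disjoint from $X_2\times Y_2$. Put $D'=D\cap(X_1\times Y_2)$, $D''=D\cap(X_2\times Y_1)$, $h=|X_1|$ and $c=|Y_1|$. Then, as multisets,
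\begin{equation*}
M(D)=\{(\mu_1+c,\ldots,\mu_h+c,\nu_1,\nu_2,\ldots):\mu\in M(D'),\ \nu\in M(D'')\}.
\end{equation*}
\end{prop}

\begin{proof}
Let $X=X_1\sqcup X_2$, and let $W_D$ be the $\GL(\C^X)$-module generated by
\begin{equation*}
e_D=\bigotimes_q\ \bigwedge_{p:(p,q)\in D}e_p .
\end{equation*}
This is the Schur module of $D$, as in \cite{magyar}, and its multiset of highest weights is $M(D)$. Indeed, consider the tensor in $(\C^X)^{\otimes|D|}$ with factor $e_p$ at every cell of row $p$. It generates the space of row-symmetric tensors, and antisymmetrizing the columns sends it to $e_D$. So $W_D$ is the image of $y_D$. Every member of $M(D)$ has at most $|X|$ parts, so Schur-Weyl duality gives the claim.

Every column meeting $X_2$ contains all of $X_1$. Hence $e_D$ is killed by the matrix units $E_{pp'}$ with $p\in X_1$ and $p'\in X_2$. So is the module $W_0$ generated by $e_D$ under $\GL(\C^{X_1})\times\GL(\C^{X_2})$. The highest weight vectors of $W_0$ are therefore highest weight vectors for $\GL(\C^X)$, and they generate $W_D$. Thus $W_0$ and $W_D$ have the same multiset of highest weights. Finally,
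\begin{equation*}
W_0\simeq({\det}^{c}\otimes W_{D'})\boxtimes W_{D''}.\qedhere
\end{equation*}
\end{proof}

In the closure of a block $B$, points of types $\sU$ and $\sR$ have empty rows, and points of types $\sL$ and $\sD$ have empty columns. We delete these from $D(\bar B)$ and call the result $D(B)$. Its rows are indexed by the points of types $\sL,\sD,\sI$, and its columns by those of types $\sU,\sR,\sI$. By the \emph{first} strips of $B$ we mean its lowest horizontal strip and its leftmost vertical strip.

\begin{lem}\label{lem:fourpoints}
Let $B$ be prime, and let $q$ and $q'$ be the points of $\bar B$ in the first vertical and first horizontal strips. There are an $\sL$-point $p$ and a $\sD$-point $p'$ with
\begin{equation*}
p<q,\qquad p'<q',\qquad p\not<q',\qquad p'\not<q.
\end{equation*}
In particular $EG(B)\ge2$.
\end{lem}

\begin{proof}
Let $z$ be the southwest end. The point $x=z+(1,0)$ is not a cut, and $\SE(x)\subseteq\SE(z)$. So $\NW(x)$ contains a comparable pair. This set consists of the $\sL$-points and possibly $q$. Hence $p<q$ for some $\sL$-point $p$, and $q$ is not of type $\sD$.

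In the same way $p'<q'$ for some $\sD$-point $p'$, and $q'$ is not of type $\sL$. It follows that $p$ is higher than $q'$ and that $p'$ is to the right of $q$. The rows of $p$ and $p'$ are therefore incomparable, and (S2) gives two different members of $M(D(B))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $z$ be a cut. Every point of $\SW(z)$ is less than every point of $\NE(z)$. Suppose that $p<q$ with $p\notin\SW(z)$ and $q\notin\NE(z)$. Then both points lie in $\NW(z)$ or both lie in $\SE(z)$, which is impossible. So Proposition~\ref{prop:diagram} applies to $D(w)$ with $X_1=\SW(z)$ and $Y_1=\NE(z)$.

Now take a maximal chain $z_0<\cdots<z_s$ of cuts, with blocks $A_1,\ldots,A_s$. The rows $\SW(z_j)\setminus\SW(z_{j-1})$ and the columns $\NE(z_{j-1})\setminus\NE(z_j)$ cut out the diagram $D(A_j)$. Let $h_j$ be its number of rows, and let $c_j=|\NE(z_j)|$. Applying Proposition~\ref{prop:diagram} at $z_1,z_2,\ldots$ in turn shows that $M(D(w))$ consists of the concatenations of the sequences
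\begin{equation*}
(\mu^j_1+c_j,\ldots,\mu^j_{h_j}+c_j),\qquad j=1,\ldots,s,
\end{equation*}
where $\mu^j$ runs over $M(D(A_j))$. Different tuples $(\mu^j)$ give different concatenations. If $A_j$ is a step, the only choice is $\mu^j=\varnothing$. The theorem follows from (S1) and Lemma~\ref{lem:fourpoints}.
\end{proof}

In Example~\ref{ex:25143}, the first $\sL$ contributes a part $3$ and the prime block contributes $s_2+s_{11}$. Hence $F_{25143}=s_{32}+s_{311}$.

\section{Prime blocks with few terms}
\label{sec:few}

Call a row of $D(B)$ \emph{proper} if it is neither empty nor the set of all columns of $D(B)$.

\begin{lem}\label{lem:proper}
If $B$ is prime, every proper row of $D(B)$ is incomparable with some other row.
\end{lem}

\begin{proof}
Work in $\bar B$. Suppose that $N=\row(p)$ is nonempty and comparable with every row. Let $x$ be the largest lattice point with $N\subseteq\NE(x)$. Then $\SW(x)$ is the set of points whose rows contain $N$. Since $p$ is one of these points, $\NE(x)=N$.

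The row of any point outside $\SW(x)$ is contained in $N=\NE(x)$. So $x$ is a cut. By Lemma~\ref{lem:local}(b), it lies weakly below the southwest end or weakly above the northeast end. In the first case $N$ contains every column of $D(B)$. In the second case $N$ is empty, contrary to assumption.
\end{proof}

Rotating the plot by $180^\circ$ takes prime blocks to prime blocks and transposes $D(B)$. So each statement about rows has a counterpart for columns.

\begin{lem}\label{lem:fewrows}
If $B$ is prime and $EG(B)\le k$, then $D(\bar B)$ has at most $4k$ distinct rows and at most $4k$ distinct columns.
\end{lem}

\begin{proof}
Suppose there are $t$ disjoint pairs of incomparable rows. Apply James-Peel moves to these pairs one after another. Each move strictly increases the sum of the squares of the row lengths, so (S2) gives $t+1\le k$. After removing a maximal family of such pairs, the remaining rows form a chain. Distinct rows in a chain have distinct lengths.

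It remains to bound the number of lengths. A single move on incomparable rows $x,y$ replaces their lengths by one number smaller than both and one larger than both. The resulting partition therefore differs from the list of row lengths of $D(B)$, and it determines the multiset $\{|x|,|y|\}$. By (S2), at most $k-1$ such multisets occur. By Lemma~\ref{lem:proper}, the proper rows have at most $2(k-1)$ lengths.

In all, there are at most $2(k-1)+2(k-1)+2$ distinct rows. The bound for columns follows by symmetry.
\end{proof}

Two points of $\bar B$ are \emph{adjacent} if they have the same type, are incomparable, and are consecutive in both coordinates. A \emph{run} is a maximal sequence of successively adjacent points. A block is \emph{reduced} if all its runs have length one. Every block is uniquely an inflation $B_0[\mathbf m]$ of a reduced block $B_0$, where $\mathbf m$ is the vector of run lengths.

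\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $B$ be prime with $EG(B)\le k$. Group the points of $\bar B$ into \emph{classes} by type, row and column. By Lemma~\ref{lem:fewrows}, there are at most $80k^2$ classes. Each class is an antichain, which we list from northwest to southeast.

Suppose $p,p'$ are consecutive in their class but not adjacent. Then some point $q$ lies between them in one coordinate. Any point comparable with one of $p,p'$ is comparable in the same way with both. So $q$ is comparable with neither, and it lies in the box spanned by $p$ and $p'$. Hence $q$ has the same type as $p$, and
\begin{equation}\label{eq:box}
\row(q)\supseteq\row(p),\qquad\col(q)\supseteq\col(p).
\end{equation}
The point $q$ belongs to another class, since $p$ and $p'$ are consecutive in theirs.

Two different gaps of one class cannot contain points $q,q'$ from a common class. If they did, a point of the first class would lie in the box spanned by $q$ and $q'$. That would give the inclusions opposite to \eqref{eq:box}, and the two classes would coincide. So each class consists of at most $80k^2$ runs. This bounds the number of points of the reduced block and proves the first statement.

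Now fix $B_0$. For $j\le k$, (S3) and (S4) show that $EG(B_0[\mathbf m])>j$ holds if and only if it holds after truncating the entries of $\mathbf m$ at $4k$.

Finally, consider a lattice point $x$ of the rectangle. Whether $x$ is a cut, and whether it is an end, depend only on which quadrants of $x$ meet each run. A run meets at most three quadrants. So from a run of length at least four we can delete a point without changing this information. We can also always duplicate a point within its quadrant. Hence primality depends only on the run lengths truncated at $3$.
\end{proof}

It follows that the prime blocks with $EG(B)=j$ form a finite disjoint union of \emph{families}. In each family the reduced block is fixed, and each run length is either fixed or ranges over all integers from some point on. In particular, the number of these blocks of size $s$ is bounded by a polynomial in $s$, and
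\begin{equation}\label{eq:gamma}
\gamma_j=\sum_{B\text{ prime},\ EG(B)=j}3^{1-|B|}
\end{equation}
is a rational number.

If $p$ is a prime number, then $\gamma_p>0$. Indeed, the permutation $p\cdots21(p+2)(p+1)$ has Stanley symmetric function $s_{(p-1,\ldots,1)}s_1$, which has $p$ terms by Pieri's rule. By Theorem~\ref{thm:factor}, it has a prime block with $EG(B)=p$.

For $l,r,u,d\ge1$ and $i\ge0$, define a block $B(l,r,u,d,i)$ as follows. Its horizontal strips read $\sR^r\sI^i\sL^l$ from bottom to top, its vertical strips read $\sU^u\sI^i\sD^d$ from left to right, and its inner points form an antichain.

\begin{prop}\label{prop:two}
The prime blocks with $EG(B)=2$ are the blocks $B(l,r,u,d,i)$ with $\min(l,d)=\min(u,r)=1$. Consequently $\gamma_2=1/6$.
\end{prop}

\begin{proof}
Let $B$ be prime with $EG(B)=2$. We first show that there are only two distinct proper rows. Otherwise, Lemma~\ref{lem:proper} and the absence of two disjoint incomparable pairs give a row $x$ incomparable with two distinct rows $y$ and $y'$. As in Lemma~\ref{lem:fewrows}, only one multiset of lengths can come from an incomparable pair. So $|y|=|y'|$. Then $y$ and $y'$ are incomparable, and all three lengths agree.

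After a move on any two of these three rows, the third must be comparable with both new rows, or (S2) would give a third partition. Thus each of the three lies between the intersection and the union of the other two. This forces $x=y=y'$, a contradiction.

Take $p,q,p',q'$ from Lemma~\ref{lem:fourpoints}. No point of $\bar B$ is less than both $q$ and $q'$, so every nonempty row is proper and equals $\row(p)$ or $\row(p')$. A point less than $q$ has type $\sL$, and a point less than $q'$ has type $\sD$. Hence inner points have empty rows.

By symmetry, inner points have empty columns, so $q$ has type $\sU$ and $q'$ has type $\sR$. It follows that all $\sL$-points have the row of $p$, and all $\sD$-points have the row of $p'$. By symmetry again, all $\sU$-points have the column of $q$, and all $\sR$-points have the column of $q'$. So the only relations are that $\sL$-points are less than $\sU$-points and that $\sD$-points are less than $\sR$-points. This forces $B=B(l,r,u,d,i)$.

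Conversely, each block $B(l,r,u,d,i)$ is prime. A cut in the rectangle cannot have an $\sL$-strip above it and a $\sU$-strip to its left. Nor can it have an $\sR$-strip below it and a $\sD$-strip to its right. Only the ends meet both conditions.

The diagram of this block consists of two rectangles with no common row or column, so $F_{\bar B}=s_{(u^l)}s_{(r^d)}$. If $\min(l,d)\ge2$, there are two disjoint incomparable pairs of rows, and $EG(B)\ge3$. The same holds for columns if $\min(u,r)\ge2$. If both minima are $1$, Pieri's rule gives two terms.

Finally, $\sum_{\min(l,d)=1}3^{-l-d}=\frac29$ and $\sum_i3^{-2i}=\frac98$. So $\gamma_2=3\cdot(\frac29)^2\cdot\frac98=\frac16$.
\end{proof}

The $35$ patterns of \cite{BP} can thus be replaced by one statement. A permutation is $2$-vexillary if and only if it has at most one prime block and that block, if present, appears in Proposition~\ref{prop:two}.

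\section{Exact enumeration}
\label{sec:exact}

For states $\mu$ and $\nu$, let $G(\mu,\nu)$ be the sum of $t^{\text{size}}$ over the standard admissible words from $\mu$ to $\nu$ that consist only of steps. Let $K_j(\mu,\nu)$ be the sum of $t^{|B|}$ over the prime blocks with $EG(B)=j$ that take $\mu$ to $\nu$. We regard $G$ and $K_j$ as matrices indexed by states. Theorems~\ref{thm:factor} and \ref{thm:encoding} give
\begin{equation}\label{eq:transfer}
\sum_ne_k(n)t^{2n}=\sum_{\substack{j_1\cdots j_m=k\\ j_1,\ldots,j_m\ge2}}
\bigl(GK_{j_1}G\cdots K_{j_m}G\bigr)\bigl((0,0),(0,0)\bigr).
\end{equation}

The matrix $G$ has a closed form. Let $V=\C^3$, and let $V_{a,b}$ be the irreducible $\GL_3$-module with highest weight $(b,0,-a)$.

\begin{thm}\label{thm:GL3}
For all states $\mu$ and $\nu$,
\begin{equation*}
G(\mu,\nu)=\sum_{f,g\ge0}t^{f+g}\,\bigl[V_\mu\otimes V^{\otimes f}\otimes(V^*)^{\otimes g}:V_\nu\bigr].
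\end{equation*}
\end{thm}

\begin{proof}
Fix $\mu=(a_0,b_0)$. Write $h(a,b)=G(\mu,(a,b))$, with $h=0$ when $a=-1$ or $b=-1$. Appending a step to a standard word gives either a standard word or a word whose only forbidden factor is at the end. Each forbidden factor is a vertical step followed by a horizontal step, so words of the second kind are exactly the standard words followed by a forbidden factor. Hence, for $a,b\ge0$,
\begin{equation}\label{eq:recurrence}
\begin{split}
h(a,b)=\delta_{\mu,(a,b)}&+t\bigl[h(a+1,b)+h(a-1,b)+h(a,b+1)+h(a,b-1)\bigr]\\
&-t^2\bigl[h(a+1,b+1)+h(a-1,b-1)+h(a,b)\bigr].
\end{split}
\end{equation}
This recurrence and the boundary condition determine $h$ as a power series in $t$.

By Weyl's formula, the right side of the theorem at $\nu=(a,b)$ is the coefficient $\tilde h(a,b)$ of $z_1^{b+1}z_2^0z_3^{-a-1}$ in
\begin{equation}\label{eq:weyl}
\frac{\sum_{\sigma\in S_3}\sgn(\sigma)\,\sigma\bigl(z_1^{b_0+1}z_3^{-a_0-1}\bigr)}{(\alpha-tz_2)(\beta-t/z_2)},
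\end{equation}
where $\alpha=1-t(z_1+z_3)$ and $\beta=1-t(z_1^{-1}+z_3^{-1})$. The series \eqref{eq:weyl} is antisymmetric, so $\tilde h$ vanishes when $a=-1$ or $b=-1$.

For $s\ge0$, the coefficients of $z_2^s$ and $z_2^{-s}$ in the reciprocal of the denominator are $(t/\alpha)^s/\Delta$ and $(t/\beta)^s/\Delta$, where
\begin{equation*}
\Delta=\alpha\beta-t^2=1-t\bigl(z_1+z_1^{-1}+z_3+z_3^{-1}\bigr)+t^2\bigl(z_1z_3^{-1}+z_1^{-1}z_3+1\bigr).
\end{equation*}
So multiplying the $z_2^0$-coefficient of \eqref{eq:weyl} by $\Delta$ leaves six terms, one for each monomial $z_1^{e_1}z_2^{e_2}z_3^{e_3}$ in the numerator.
\begin{itemize}
\item If $e_2>0$, then $e_1\le0$. The term is $\pm z_1^{e_1}z_3^{e_3}(t/\beta)^{e_2}$, which contains no positive power of $z_1$.
\item If $e_2<0$, then $e_3\ge0$. The term is $\pm z_1^{e_1}z_3^{e_3}(t/\alpha)^{-e_2}$, which contains no negative power of $z_3$.
\item If $e_2=0$, the term is $z_1^{b_0+1}z_3^{-a_0-1}$ or $-z_1^{-a_0-1}z_3^{b_0+1}$.
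\end{itemize}
Among all these terms, the only monomial $z_1^{b+1}z_3^{-a-1}$ with $a,b\ge0$ is $z_1^{b_0+1}z_3^{-a_0-1}$. This says that $\tilde h$ satisfies \eqref{eq:recurrence}, so $\tilde h=h$.
\end{proof}

Taking $\mu=\nu=(0,0)$ recovers the classical formula $v_n=\sum(f^\lambda)^2$, where $\lambda$ runs over the partitions of $n$ with at most three rows.

\begin{cor}\label{cor:binomial}
For each $k$, the sequence $e_k(n)$ is a multiple binomial sum.
\end{cor}

\begin{proof}
Expand \eqref{eq:transfer}, splitting each $K_j$ into the finitely many families of Section~\ref{sec:few}. For each choice of families, we sum over the free run lengths, the intermediate states, and the numbers $f,g$ for each factor $G$. All these indices lie between $0$ and $2n$. They are related by linear equations, which we impose with Kronecker deltas. The conditions $a\ge l$ and $b\ge d$ are handled by summing over $a-l$ and $b-d$. By \eqref{eq:weyl}, each tensor product multiplicity is a signed sum of products of two trinomial coefficients.
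\end{proof}

\begin{ex}
Let $c(a,b;j)$ be the multiplicity of $V_{a,b}$ in $V^{\otimes(b+j)}\otimes(V^*)^{\otimes(a+j)}$. Proposition~\ref{prop:two} and \eqref{eq:transfer} give
\begin{equation*}
e_2(n)=\sum c(a+l,b+d;j)\,c(a+u,b+r;j').
\end{equation*}
The sum is over the nonnegative solutions of $l+r+u+d+i+a+b+j+j'=n$ with $\min(l,d)=\min(u,r)=1$. For $n=4,5,6$ it equals $1$, $15$, $148$. Adding $v_n=23,103,513$, we find that there are $24$, $118$ and $661$ two-vexillary permutations.
\end{ex}

\section{Asymptotics}
\label{sec:asymptotics}

The idea is to replace each prime block by a word in steps, and then to count occurrences of such words in a random vexillary permutation.

A \emph{loop} is a standard admissible word in steps from $(0,0)$ to $(0,0)$. There are $v_{N/2}$ loops of even length $N$. To a prime block $B$ with parameters $l,r,u,d,i$ we associate the word
\begin{equation*}
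\omega(B)=\sL^{l+1}\,\sU\,\sD^d\,\sR^r\,(\sL\sU)^{i+1}\,\sU^u .
\end{equation*}
This word is standard and has length $|B|+4$. It begins with a vertical step and ends with a horizontal step, so inserting it anywhere in a standard word creates no forbidden factor. It changes the state in the same way as $B$. It is admissible from $(a,b)$ if and only if $a\ge l+1$ and $b\ge d$.

Fix $k$. A \emph{mark} in a word is a pair consisting of a position and a prime block $B$ with $EG(B)\le k$, such that $\omega(B)$ occurs starting at that position. The \emph{value} of the mark is $EG(B)$.

\begin{lem}\label{lem:typical}
For every fixed $A$, a uniformly random loop of length $N$ has the following properties with probability $1-O(N^{-A})$.
\begin{enumerate}[(a)]
\item Every mark has $|B|\le\log^2N$.
\item For each $2\le j\le k$ and each interval $I$ of positions, the number of marks of value $j$ in $I$ is $\gamma_j|I|/162+O(N^{3/4})$.
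\item At most $\log^2N$ of the states visited have $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\phi(\sR)=1$, $\phi(\sL)=2$ and $\phi(\sU)=\phi(\sD)=3$. Consider the Markov chain on steps that moves from $x$ to $y$ with probability $\phi(y)/(3\phi(x))$ whenever $xy$ is not forbidden. These probabilities sum to $1$. The chain is irreducible and aperiodic, and its stationary distribution is
\begin{equation*}
\pi(\sL)=\pi(\sU)=\tfrac13,\qquad\pi(\sR)=\pi(\sD)=\tfrac16.
\end{equation*}

Start the chain just after a horizontal step. It then produces each standard word of length $N$ with probability at least $3^{-N-1}$. By \eqref{eq:regev}, the probability of an event for a uniform loop is at most $O(N^4)$ times its probability for the chain. So it suffices to show that the bad events have superpolynomially small probability for the chain.

After the letter $x$, the word $\omega(B)$ follows with probability $3^{-|B|-3}/\phi(x)$. There are only polynomially many relevant blocks of each size, so a union bound gives (a).

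Since $\sum_x\pi(x)/\phi(x)=\frac12$, the stationary frequency of $\omega(B)$ is $3^{1-|B|}/162$. Suppose $|B|\le\log^2N$. The chain converges geometrically to $\pi$, so the expected number of occurrences of $\omega(B)$ starting in $I$ is $3^{1-|B|}|I|/162+O(\log^2N)$.

For the same reason, revealing one more letter changes the conditional expectation of this number by $O(\log^2N)$. By Azuma's inequality, the number is within $N^{2/3}$ of its mean, except with probability $O(\exp(-N^{1/4}))$. Only $(\log N)^{O(1)}$ blocks and at most $N^2$ intervals are involved. Summing over the blocks and using \eqref{eq:gamma} gives (b).

Finally, each letter is followed by $\sL$ with probability at least $2/9$, while in a loop no state with $a=0$ is followed by $\sL$. So the probability that the chain produces a loop violating (c) is at most $(7/9)^{\log^2N-1}$.
\end{proof}

\begin{prop}\label{prop:sequence}
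Fix $j_1,\ldots,j_m\ge2$. The number of $w\in S_n$ whose prime blocks, in order, have Edelman-Greene numbers $j_1,\ldots,j_m$ is
\begin{equation*}
\left(\frac{\gamma_{j_1}\cdots\gamma_{j_m}}{m!}+o(1)\right)n^m\,v_n .
\end{equation*}
\end{prop}

\begin{proof}
Take $k\ge j_1,\ldots,j_m$, and encode $w$ as in Theorem~\ref{thm:encoding}. Call $w$ \emph{critical} if one of its prime blocks is applied to a state with $a=l$.

Replacing each prime block $B$ by $\omega(B)$ gives a bijection from the noncritical $w$ to the loops of length $N=2n+4m$ equipped with $m$ disjoint marks, of values $j_1,\ldots,j_m$ from left to right.

Consider a loop with the properties in Lemma~\ref{lem:typical}. By (b), the number of tuples of marks with these values and with increasing positions is
\begin{equation*}
\left(\frac{\gamma_{j_1}\cdots\gamma_{j_m}}{162^m\,m!}+o(1)\right)N^m .
\end{equation*}
By (a), each position is covered by at most $(\log N)^{O(1)}$ marks. So only $N^{m-1}(\log N)^{O(1)}$ of these tuples contain overlapping marks.

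Every loop has at most $N^{O(1)}$ tuples of marks, so the loops that fail Lemma~\ref{lem:typical} are negligible. There are $v_{n+2m}\sim81^mv_n$ loops, and $N\sim2n$. This gives the stated estimate for the noncritical permutations.

If $w$ is critical, make the same replacements, then prepend $\sU$ and append $\sL$. This raises $a$ by one throughout, so the result is a loop of length $N+2$ with $m$ marks. The marked loop determines $w$, and one of the marked occurrences passes through a state with $a=0$. By (a) and (c), a typical loop has only $N^{m-1}(\log N)^{O(1)}$ such tuples of marks. Hence there are $o(n^mv_n)$ critical permutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Corollary~\ref{cor:binomial}. By Theorem~\ref{thm:factor}, $e_k(n)$ is the sum of the numbers in Proposition~\ref{prop:sequence} over the ordered factorizations $k=j_1\cdots j_m$ with all factors at least $2$.

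The longest factorizations are those into prime numbers. They have $m=\Omega(k)$ factors, and there are $m!/\prod_pm_p!$ of them. We showed after \eqref{eq:gamma} that each $\gamma_p$ is a positive rational number, so these factorizations dominate and give the stated formula. Proposition~\ref{prop:two} gives $\gamma_2=1/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kvex}]
The number in question is $e_1(n)+\cdots+e_k(n)$, which is again a multiple binomial sum. Among the integers $j\le k$, the largest value of $\Omega(j)$ is $m=\lfloor\log_2k\rfloor$. It is attained only by $2^m$ and, if $3\cdot2^{m-1}\le k$, by $3\cdot2^{m-1}$. Theorem~\ref{thm:main} and \eqref{eq:regev} give the asymptotic formula.

By Proposition~\ref{prop:sequence}, all but a vanishing proportion of these permutations have only prime blocks with $EG(B)\le3$. Such permutations are multiplicity free by (S5) and Theorem~\ref{thm:factor}.
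\end{proof}

\section{Future work}
\label{sec:future}

By Theorem~\ref{thm:factor}, a permutation is multiplicity free exactly when all its prime blocks are. There is then no bound on the number of prime blocks, and the growth rate exceeds $9$. To see this, let $B$ be the prime block of size $4$. By the proof of Lemma~\ref{lem:typical}, most loops of length $N$ contain $cN$ disjoint copies of $\omega(B)$ for some $c>0$. Replacing any half of these copies by $B$ gives exponentially many more than $9^{N/2}$ multiplicity free permutations, each with fewer than $N/2$ entries. We do not know the exact growth rate. Is it the same for every bound on the multiplicities? Is the counting sequence P-recursive?

Theorem~\ref{thm:finite} reduces each $\gamma_p$ to a finite computation. A classification of the prime blocks with three terms would make Corollary~\ref{cor:kvex} fully explicit for all $k$. It would also be interesting to know how $\gamma_p$ depends on $p$.

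Stanley symmetric functions of types $B$, $C$ and $D$ expand positively in Schur $P$- or $Q$-functions. One can ask for a notion of cut for signed permutations along which these expansions factor, and for the group that plays the role of $\GL_3$.

\end{document}
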